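# Global uniqueness and non-uniqueness for non-overdetermined inverse scattering at zero energy in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was shown in [Novikov 2006] that a sufficiently small potential in ℝ³ is determined by a fixed three-dimensional restriction $h|_\Gamma$ of its Faddeev scattering amplitude at zero energy. We prove that this statement is false without smallness. For the standard $\Gamma$ we construct two real smooth potentials of conductivity type, without exceptional points, which have the same data. We also prove that smallness can be removed for compactly supported potentials. For every $\Gamma$, a generic potential of any size is determined among all potentials of its class. If $\Gamma$ is smooth but not analytic near one point, then all compactly supported potentials for which $k=0$ is non-exceptional are distinguished by the data near that point.

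## 1. Introduction

This paper concerns the equation
$$-\Delta\psi+v(x)\psi=0,\qquad x\in\mathbb R^3,\tag{1.1}$$
and its Faddeev amplitude $h(k,l)=H(k,k-l)$. Here $k,l\in\Sigma=\{k\in\mathbb C^3:k^2=0\}$, $\operatorname{Im}k=\operatorname{Im}l$, and
$$H(k,p)=\hat v(p)-\int\frac{\hat v(p+\xi)H(k,-\xi)}{q_k(\xi)}\,d\xi,\qquad q_k(\xi)=\xi^2+2k\xi,\tag{1.2}$$
with $\hat v(p)=(2\pi)^{-3}\int e^{ipx}v(x)\,dx$. We use two classes of potentials:
$$\hat v\in L^\infty_\mu=\{u:\ \|u\|_\mu=\operatorname{ess\,sup}(1+|p|)^\mu|u(p)|<\infty\},\quad \mu\ge2,\tag{1.3a}$$
$$v\in L^\infty(\mathbb R^3)\ \text{ has compact support}.\tag{1.3b}$$

Write (1.2) as $(I+\mathcal A(k))H(k,\cdot)=\hat v$. In case (1.3a), $k$ is called *exceptional* if $I+\mathcal A(k)$ is not invertible on $L^\infty_2$. In case (1.3b) we use the coordinate form of (1.2),
$$\psi=e^{ikx}+G_k*(v\psi),\qquad G_k(x)=-\frac{e^{ikx}}{(2\pi)^3}\int\frac{e^{i\xi x}d\xi}{q_k(\xi)},\qquad h=\frac1{(2\pi)^3}\int e^{-ilx}v\psi\,dx,\tag{1.4}$$
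and $k$ is exceptional if this equation is not uniquely solvable.

Fix a measurable field of unit vectors $\gamma(p)$ with $\gamma(p)p=0$, and put
$$k(p)=\frac p2+\frac{i|p|}2\gamma(p),\qquad R(p)=R[v](p)=H(k(p),p).\tag{1.5}$$
Thus $R$ is the restriction of $h$ to $\Gamma=\{(k(p),-\overline{k(p)})\}$. It depends on three variables, whereas $h$ depends on five.

**Problem.** Find $v$ from $R$.

The amplitude $h$ goes back to [F], and at zero energy to [BC], [HN]. It can be computed from the Dirichlet-to-Neumann map [No1], which connects the Problem with impedance tomography. The full amplitude determines $v$ without smallness; see [HN], [No4]. A recent application of the same solutions to local boundary data is given in [FK]. All these results use overdetermined data.

The Problem was studied by Novikov [No3]. His Theorem 2.1 gives uniqueness, reconstruction and stability for every $\gamma$, provided that $\hat v$ is continuous and $\|\hat v\|_\mu$ is small. We know of no later result on the Problem for large potentials. The natural question is whether uniqueness survives without smallness. We obtain:

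- (I) a negative answer in the class of [No3], for the field $\gamma$ given there as an example (Theorem 2.1);
- (II) a positive answer for every $\gamma$ and generic compactly supported $v$ (Theorem 2.2);
- (III) a positive answer for smooth non-analytic $\gamma$ and all compactly supported $v$ for which $k=0$ is non-exceptional (Theorem 2.3).

The closest analogues of (II) are the generic results of [ER] and [S] on classical backscattering. Those are local, or concern generic pairs of potentials. In (II) only one of the two potentials is generic.

## 2. Main results

Let $\nu=(0,0,1)$, $\mathcal L=\mathbb R\nu$, $J=\operatorname{diag}(-1,-1,1)$ and $\mathcal G=\{\pm I,\pm J\}$. As in formula (4.5) of [No3], put
$$\theta(p)=\frac{\nu\times p}{|\nu\times p|},\qquad \omega(p)=\frac{p\times\theta(p)}{|p|},\qquad p\notin\mathcal L .$$

**Theorem 2.1.** *Let $\gamma=\theta$ outside $\mathcal L$. More generally, suppose that outside $\mathcal L$ the field $\gamma$ is continuous, satisfies $\gamma(gp)=g\gamma(p)$ for $g\in\mathcal G$, and equals $\theta$ in some shell $\tau_1<|p|<\tau_2$. Then for every $\delta>0$ there are real potentials $v_1\ne v_2$ such that*
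$$R[v_1]=R[v_2]\quad\text{on }\mathbb R^3\tag{2.1}$$
*and, for $j=1,2$:*

*(a) $\hat v_j$ is continuous and belongs to $L^\infty_\mu$ for every $\mu$;*

*(b) $v_j$ has no exceptional points in $\Sigma$;*

*(c) $v_j=\sigma_j^{-1/2}\Delta\sigma_j^{1/2}$, where $\sigma_j$ is smooth, positive and tends to 1 at infinity, and $|v_j|+|\sigma_j-1|<\delta$.*

These potentials satisfy every hypothesis of Theorem 2.1 of [No3] except the bound on $\|\hat v\|_\mu$.

**Theorem 2.2.** *Let $\gamma$ be any measurable field as in (1.5). Let $\mathcal D\subset\mathbb R^3$ be bounded and open, and let $\mathcal Y=H^3_0(\mathcal D)$, with real or complex values. There is a meagre and Haar null set $\mathcal Y_0\subset\mathcal Y$ with the following property. If $v\in\mathcal Y\setminus\mathcal Y_0$, $v'\in\mathcal Y$, and $R[v]=R[v']$ almost everywhere outside some ball, then $v'=v$.*

**Theorem 2.3.** *Let $\gamma$ be $C^\infty$ near a point $p_0\neq0$ but not real-analytic at $p_0$. Let $v_1,v_2$ satisfy (1.3b), and let $k=0$ be non-exceptional for both. If $R[v_1]=R[v_2]$ at all points near $p_0$ where both are defined, then $v_1=v_2$.*

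The condition at $k=0$ excludes a zero eigenvalue or resonance. It holds for $v=\sigma^{-1/2}\Delta\sigma^{1/2}$ when $0<\sigma\in C^{1,1}$ and $\sigma-1$ has compact support.

For example, take $\gamma=\theta\cos\vartheta+\omega\sin\vartheta$ with any nonzero real $\vartheta\in C_0^\infty(\mathbb R^3\setminus\mathcal L)$. Then Theorem 2.3 applies. If $\vartheta$ is supported near the origin, the data at arbitrarily small $|k|$ suffice. If $\vartheta$ is odd and $J$-invariant, then Theorem 2.1 applies to the same $\gamma$. Hence compact support cannot be omitted from Theorem 2.3.

We do not decide whether $\mathcal Y_0$ can be taken empty for $\gamma=\theta$, since the potentials of Theorem 2.1 are not claimed to have compact support. We also give no stability estimates.

The theorems are proved in Sections 5, 6 and 7. The lemmas stated in Section 4 are proved in Sections 8, 9 and 10.

## 3. Some results on direct scattering

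We use the following facts from Lemma 3.1 of [No3]. Under (1.3a), the operator $\mathcal A(k)$ on $L^\infty_\mu$ is norm continuous in $k\in\Sigma$, the function $(\mathcal A(k)U)(p)$ is continuous in $(k,p)$, and
$$\|\mathcal A(k)\|\le c(\mu)(1+|k|)^{-1/2}\|\hat v\|_\mu .\tag{3.1}$$
In particular, $H-\hat v$ is continuous on $\Sigma\times\mathbb R^3$ if there are no exceptional points.

In both classes (1.3) we have $H(k,\cdot)\in L^2\cap L^\infty$, while $1/q_k\in L^1+L^2$. Therefore $\tilde m_k=\delta_0-H(k,-\xi)q_k(\xi)^{-1}d\xi$ is a finite measure, and
$$m(x,k):=e^{-ikx}\psi(x,k)=\int e^{i\xi x}\tilde m_k(d\xi),\qquad H(k,p)=\int\hat v(p+\xi)\,\tilde m_k(d\xi).$$
The next identity is known; see [No2].

**Lemma 3.1.** *Let $k,k'\in\Sigma$ be non-exceptional for $v_1$ and $v_2$, and let $k+k'=p\in\mathbb R^3$. Then $H_j(k,p)=H_j(k',p)$ and*
$$H_1(k,p)-H_2(k,p)=\iint(\hat v_1-\hat v_2)(p+\xi+\xi')\,\tilde m_{1,k}(d\xi)\,\tilde m_{2,k'}(d\xi').\tag{3.2}$$
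*Under (1.3b) the right-hand side equals $(2\pi)^{-3}\int(v_1-v_2)\psi_1(x,k)\psi_2(x,k')\,dx$.*

*Proof.* The double integrals of $\hat v_1$ and $\hat v_2$ are, respectively,
$$H_1(k,p)-\int\frac{H_1(k,p+\xi')H_2(k',-\xi')}{q_{k'}(\xi')}d\xi',\qquad H_2(k',p)-\int\frac{H_2(k',p+\xi)H_1(k,-\xi)}{q_k(\xi)}d\xi .$$
The two remaining integrals agree, because $q_k(-p-\xi')=q_{k'}(\xi')$. Taking $v_1=v_2$ gives the first assertion, and then (3.2) follows. ∎

On $\Gamma$ we have $k'=\bar k$.

## 4. A family of resonant potentials

We construct potentials at which the derivative of $v\mapsto R[v]$ becomes singular. By (3.2), the derivative at frequency $p$ is sensitive to frequencies $p+\xi+\xi'$ with $q_k(\xi)\approx q_k(\xi')\approx0$. We arrange a closed cycle of three such couplings with total gain one. The corresponding cycle in equation (1.2) does not close, so the Born series still converges.

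Let $\Pi=\{x_2=0\}$ and $\mathbf n=(0,1,0)$. For $j\in\mathbb Z/3$ put $\varphi_j=\pi/12+2\pi j/3$ and
$$A_j=(\cos\varphi_j,0,\sin\varphi_j),\quad e_j=(-\sin\varphi_j,0,\cos\varphi_j),\quad c_j=A_{j+1}-A_j=\sqrt3\,(e_j+e_{j+1}).\tag{4.1}$$
The twelve vectors $gA_j$, $g\in\mathcal G$, are distinct, and so are the twelve vectors $gc_j$. None of them is parallel to $\nu$.

The parameters are chosen in this order:

1. radii $r_1\le r_2=1\le r_3$ and a compact interval for a real parameter $t$;
2. a small $\varepsilon>0$;
3. a large even integer $M$;
4. a large $D$, with $Q=D^3$.

Constants $C$ do not depend on $\varepsilon,M,D,k,\gamma$. In this section and in Sections 8–10, $\gamma$ is $\mathcal G$-equivariant and equals $\theta$ when $|p|/(2Q)$ lies in a fixed neighbourhood of 1.

Put $X_j(x)=QA_j+Dxe_j$. We introduce vectors $z$ of three types, with amplitudes $\alpha_z$:
$$\begin{array}{lll}
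\text{type 1:}& z=X_2(x)-X_1(0),\quad x=1,\dots,M,&\alpha_z=\varepsilon^{-2}/M;\\
\text{type 2:}& z=X_3(\pm s^2)-X_2(s),\quad s=\tfrac32,\tfrac52,\dots,M-\tfrac12,&\alpha_z=\varepsilon;\\
\text{type 3:}& z_\pm=X_1(\pm\sqrt2)-X_3(0)\pm2r_3\mathbf n,&\alpha_{z_+}=\varepsilon,\ \ \alpha_{z_-}=t\varepsilon .
\end{array}\tag{4.2}$$
The vectors $gz$, $g\in\mathcal G$, are called *letters*. The letters with given $g$ and given type form a *cluster*.

Fix a nonzero radial $\chi\ge0$ in $C_0^\infty(|\xi|<1)$, and put $\chi_j=r_j^{-2}\chi(\cdot/r_j)$. Define
$$\hat\beta(\xi)=\frac2{3Q}\sum_{g\in\mathcal G}\sum_z\alpha_z\,\chi_{\operatorname{type}z}(\xi-gz),\qquad v=e^{-\beta}\Delta e^\beta=\Delta\beta+|\nabla\beta|^2.\tag{4.3}$$
Then $v$ is real and $\mathcal G$-invariant, and $\hat v\in C_0^\infty$.

**Lemma 4.1.** *The potential (4.3) has no exceptional points, and $m(x,0)=e^{\beta}$. For each $\mu\ge2$, the norm of $(I+\mathcal A(k))^{-1}$ on $L^\infty_\mu$ and the integral $\int(1+|\xi|)^\mu|\tilde m_k|(d\xi)$ are bounded uniformly in $k$ and $t$.*

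By (3.2), the derivative of $\hat v\mapsto R$ at this potential is
$$(I+T)f(p)=\iint f(p+\xi+\xi')\,\tilde m_{k(p)}(d\xi)\,\tilde m_{\overline{k(p)}}(d\xi').\tag{4.4}$$
The operator $T$ on $L^\infty(\mathbb R^3)$ commutes with $\mathcal G$. It is real, because $\tilde m_{\bar k}=\overline{\tilde m_k}$.

Let $\kappa_j\neq0$ be the ratio of the first coordinates of $c_j$ and $2A_j$. Put
$$\lambda_j(\eta)=\tfrac12c_j\eta-i\kappa_j\mathbf n\eta,\qquad \Lambda_j(\eta,\eta')=\lambda_j(\eta)+A_{j+1}\eta'+i\,\mathbf n\eta',$$
$$U_jf(\eta)=\iint\operatorname{Re}\frac{\phi_j(\eta',\eta'')}{\Lambda_j(\eta,\eta')\overline{\Lambda_j(\eta,\eta'')}}\;f(\eta+\eta'+\eta'')\,d\eta'd\eta''.\tag{4.5}$$
Here $\phi_j=\chi_j(\eta')\chi_j(\eta'')$ for $j=1,2$, and $\phi_3=2\chi_3(\eta'-2r_3\mathbf n)\chi_3(\eta''+2r_3\mathbf n)$.

Let $W_0$ be the ball with centre $2QA_3$ and radius $D^{2/3}$, with coordinate $\eta=p-2QA_3$. Let $W=\bigcup_g gW_0$.

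**Lemma 4.2.** *We have $T=T_0+P$, where both operators are real, commute with $\mathcal G$ and are continuous in $t$. The operator $I+T_0$ is invertible on $L^\infty$, and $Pf$ is always supported in $W$. If $f$ is supported in $W$, then*
$$\big|P(I+T_0)^{-1}f-t\,U_3U_1U_2(f|_{W_0})\big|\le C\varepsilon\|f\|_\infty\quad\text{on }W_0.\tag{4.6}$$

**Lemma 4.3.** *One can fix $r_1$ so that, as $r_3\to\infty$,*
$$r_3^3\,U_3U_1U_2f=\ell(f)f_0+o(1)\|f\|_\infty\quad\text{in }L^\infty .$$
*Here $\ell$ is a bounded real functional independent of $r_3$. The function $f_0$ is real, compactly supported and bounded uniformly in $r_3$, and $\ell(f_0)$ has a nonzero limit.*

## 5. Proof of Theorem 2.1

Replacing $v(x)$ by $\lambda^2v(\lambda x)$ replaces $H(k,p)$ by $\lambda^{-1}H(k/\lambda,p/\lambda)$. We take $\lambda=(\tau_1+\tau_2)/(4Q)$, work with the field $\gamma(\lambda p)$, and rescale at the end.

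*A change of sign.* Let $\mathcal X$ be the space of real even $f\in L^\infty$ with $f(Jp)=-f(p)$. Its elements supported in $W$ correspond to functions on $W_0$, and in this way we regard $f_0$ as an element of $\mathcal X$. Let $t$ run between $0$ and $t_1=-2r_3^3/\ell(f_0)$. Put
$$\ell_t(f)=t\,r_3^{-3}\,\ell\big(((I+T_0)f)|_{W_0}\big),\qquad B_tf=(I+T)f-\ell_t(f)f_0 .$$

The range of $E_t=B_t(I+T_0)^{-1}-I$ consists of functions supported in $W$. By Lemmas 4.2 and 4.3, the norm of $E_t$ on such functions is as small as we wish, if $r_3$ is large and then $\varepsilon$ is small. Hence $B_t$ is invertible on $\mathcal X$. Moreover,
$$Z(t):=1+\ell_t(B_t^{-1}f_0)=1+t\,r_3^{-3}\ell\big((I+E_t)^{-1}f_0\big)$$
satisfies $Z(0)>0>Z(t_1)$. We now fix all the parameters of Section 4.

*The nonlinear equation.* We use a Lyapunov–Schmidt reduction. Put $\varpi(p)=(1+|p|/Q')^4$ and
$$\mathcal N_t(f)=\tfrac12\varpi\,\big(R[v+w]-R[v-w]\big),\qquad \hat w=f/\varpi,\quad f\in\mathcal X .$$
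By (3.1) and Lemma 4.1, for small $f$ the potentials $v\pm w$ have no exceptional points, and $\mathcal N_t(f)\in L^\infty$ is analytic in $f$ and continuous in $t$.

The values of $\mathcal N_t$ lie in $\mathcal X$. Indeed, $R[u\circ g]=R[u]\circ g$ for $g\in\mathcal G$, and $v-w=(v+w)\circ J$. Also, for real $\hat u$, Lemma 3.1 gives $\overline{H(k,p)}=H(\bar k,p)=H(k,p)$ on $\Gamma$.

The derivative of $\mathcal N_t$ at zero is $I+\varpi T\varpi^{-1}$. By Lemma 4.1 it tends to $I+T$ in norm as $Q'\to\infty$, uniformly in $t$. For large $Q'$ we may therefore replace $T$ by $\varpi T\varpi^{-1}$ in $B_t$, keeping $\ell_t$ and $f_0$. The operator $B_t$ stays invertible, and $Z(t)=1+\ell_t(B_t^{-1}f_0)$ still changes sign.

For small $s\ne0$, the inverse function theorem solves
$$\mathcal N_t(f)-\ell_t(f)f_0=-sf_0 .$$
The solution $f=-sB_t^{-1}f_0+O(s^2)$ is nonzero and continuous in $t$. It satisfies
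$$\mathcal N_t(f)=(\ell_t(f)-s)f_0=-s\,(Z(t)+O(s))\,f_0 .$$
The scalar factor vanishes for some $t$. For this $t$, the potentials $v_1=v+w$ and $v_2=v-w$ satisfy (2.1) almost everywhere, and (b) holds.

*Regularity.* The function $F=(H_1-\hat v_1)-(H_2-\hat v_2)$ is continuous on $\Sigma\times\mathbb R^3$, and
$$2\hat w(p)=-F(k(p),p).\tag{5.1}$$
Let $p\in\mathcal L$ and $k=p/2+ib\in\Sigma$. Then $Jk=\bar k$. Since $v_2=v_1\circ J$, Lemma 3.1 gives $F(k,p)=0$. Thus the right-hand side of (5.1) is continuous everywhere, including on $\mathcal L$. So $\hat w$ is continuous and (2.1) holds at every point.

If $\hat w\in L^\infty_\mu$, then (5.1) and (3.1), applied for large $|p|$, give $\hat w\in L^\infty_{\mu+1/2}$. Iteration proves (a).

Finally, take $\sigma_j=m_j(\cdot,0)^2$. For small $s$, the real smooth solution $m_j(\cdot,0)$ of (1.1) is uniformly close to $e^\beta$, and it tends to 1 at infinity. As $D\to\infty$ we have $\|\beta\|_\infty=O(1/Q)$ and $\lambda^2\|v\|_\infty=O(1/Q)$. This gives (c) after rescaling. ∎

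## 6. Proof of Theorem 2.2

Let $\mathcal B$ be a ball containing $\overline{\mathcal D}$. By [SU], convolution with $e^{-ikx}G_k$ has norm $O(1/|k|)$ on $L^2(\mathcal B)$. Differentiate this estimate and use that $H^2(\mathcal B)$ is an algebra. For $\|v\|_{\mathcal Y},\|v'\|_{\mathcal Y}\le N$ and large $|k|$ we obtain
$$\|m_v-1\|_{H^2(\mathcal B)}\le \frac C{|k|},\qquad \|m_v-m_{v'}\|_{H^2(\mathcal B)}\le\frac{C\|v-v'\|_{H^2}}{|k|}.\tag{6.1}$$
Choose $\tau_N\ge N$ so that this applies to $k(p)$ for $|p|\ge\tau_N$. For such $p$ and $u\in L^2(\mathcal D)$ put
$$T_{v,v'}u(p)=(2\pi)^{-3}\int e^{ipx}u(x)\,m_v(x,k(p))\,m_{v'}(x,\overline{k(p)})\,dx,\qquad T_v=T_{v,v}.$$
By Lemma 3.1, $R[v]-R[v']=T_{v,v'}(v-v')$.

Write $\langle\xi\rangle=1+|\xi|$. Extend $m_vm_{v'}-1$ to $H^2(\mathbb R^3)$ and apply the Cauchy–Schwarz inequality on the Fourier side. This gives
$$|T_{v,v'}u(p)-\hat u(p)|^2\le C|p|^{-2}\int\langle\xi\rangle^{-4}|\hat u(p-\xi)|^2d\xi .$$
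Consequently
$$|T_{v,v'}u(p)-\hat u(p)|\le \frac{C\|u\|_{L^2}}{|p|},\qquad \|T_{v,v'}u-\hat u\|_{L^2(|p|\ge\tau_N)}\le C\|u\|_{H^{-1}}.\tag{6.2}$$
Hence $\|u\|_{L^2}\le C(\|T_{v,v'}u\|+\|u\|_{H^{-1}})$. So $T_{v,v'}:L^2(\mathcal D)\to L^2(|p|\ge\tau_N)$ has closed range and finite-dimensional kernel. By (6.1), it is Lipschitz in $(v,v')$ for the $H^2$ norm.

**Lemma 6.1.** *If $v\neq v'$, then $T_v(C_0^\infty(\mathcal D))$ has infinite dimension modulo $T_{v'}L^2(\mathcal D)$.*

*Proof.* There is $c>0$ with the following property. For every large sphere $|p|=\text{const}$ and every small $\delta$, the essential oscillation of $\gamma\otimes\gamma$ is at least $c$ on some ball of radius $\delta$ centred on the sphere. Otherwise the averages of $\gamma\otimes\gamma$ over these balls would have a simple largest eigenvalue with a nearly tangent eigenline. Projection would give a continuous tangent line field on $\mathbb S^2$, which does not exist. Choose such balls $\mathcal B_n$, with centres $p_n\to\infty$ and radii tending to zero.

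Suppose the lemma is false. Then $T_v(C_0^\infty)\subset T_{v'}L^2(\mathcal D)+T_vE_0$ for a finite-dimensional $E_0\subset C_0^\infty(\mathcal D)$. This sum is closed. Let $\phi\in C_0^\infty(\mathcal D)$ and $\phi_n=\phi e^{-ip_nx}$. By (6.2) and the open mapping theorem,
$$(T_v-T_{v'})\phi_n=T_{v'}u_n+T_vu_n',\qquad \|u_n\|_{L^2(\mathcal D)}+\|u_n'\|_{L^2(\mathcal D)}\le C/|p_n| .$$
By (6.2) again, almost everywhere on $\mathcal B_n$,
$$|p_n|(T_v-T_{v'})\phi_n=|p_n|(\hat u_n+\hat u'_n)+o(1).\tag{6.3}$$
The first term on the right has bounded gradient, since $\mathcal D$ is bounded. Its oscillation on $\mathcal B_n$ therefore tends to zero.

Choose $p_n^{(1)},p_n^{(2)}\in\mathcal B_n$ at which (6.3) holds for a countable dense family of $\phi$, and at which the values of $\gamma\otimes\gamma$ differ by at least $c/2$. Along a subsequence, $p_n/|p_n|\to e$ and $\gamma(p_n^{(j)})\to\gamma_j$, with $\gamma_1\ne\pm\gamma_2$. By (6.1) we may also assume that, for $k=k(p_n^{(j)})$,
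$$|p_n|(m_v-m_{v'})(\cdot,k)\rightharpoonup \Phi_j^+,\qquad |p_n|(m_v-m_{v'})(\cdot,\bar k)\rightharpoonup \Phi_j^-\qquad\text{in }H^2(\mathcal B).$$
Then (6.3) gives $\Phi_1^++\Phi_1^-=\Phi_2^++\Phi_2^-=:\Phi$ in $\mathcal D$.

Put $w=v-v'$. Passing to the limit in $(\Delta+2ik\nabla)m_v=vm_v$, and in the same equation for $v'$, gives $i(e\pm i\gamma_j)\nabla\Phi_j^\pm=w$. Therefore
$$(\partial_e^2+\partial_{\gamma_j}^2)\Phi=-2i\partial_ew\quad\text{in }\mathcal D,\qquad j=1,2 .$$
It follows that $(\partial_{\gamma_1}^2-\partial_{\gamma_2}^2)\Phi=0$, and then that $(\partial_{\gamma_1}^2-\partial_{\gamma_2}^2)\partial_ew=0$ in $\mathcal D$. Since $w\in H_0^3(\mathcal D)$, the last equation holds in $\mathbb R^3$. Taking Fourier transforms gives $w=0$, a contradiction. ∎

The rest is a dimension count of Sard–Smale type. Let $\mathcal Z_N$ be the set of pairs $v\ne v'$, of norm at most $N$, whose data agree almost everywhere on $|p|\ge\tau_N$. Every pair of distinct potentials whose data agree outside some ball lies in some $\mathcal Z_N$.

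Fix $(v,v')\in\mathcal Z_N$. Let $\pi$ be the orthogonal projection onto $\ker T_{v'}$, and let $n$ be the real dimension of this kernel. By Lemma 6.1 there is a real space $E\subset C_0^\infty(\mathcal D;\mathbb R)$ of dimension $n+1$ such that
$$\|e\|_{L^2}+\|u\|_{L^2}\le C\big(\|T_ve-T_{v'}u\|+\|\pi u\|\big),\qquad e\in E,\ u\in L^2(\mathcal D).\tag{6.4}$$

Let $\mathcal V$ be the intersection of $\mathcal Z_N$ with a small closed ball around $(v,v')$. Suppose that $(v_1,v_1'),(v_2,v_2')\in\mathcal V$ and $v_1-v_2\in E$. Then
$$T_{v_1,v_2}(v_1-v_2)=T_{v_1',v_2'}(v_1'-v_2').$$
Estimate (6.4) is stable under small changes of the operators, so $\|v_1-v_2\|\le C\|\pi(v_1'-v_2')\|$. Thus the first projection of $\mathcal V$ meets each translate of $E$ in a Lipschitz image of a subset of $\mathbb R^n$, which is a null set.

This projection is closed. Indeed, the second components lie in a weakly compact subset of $\mathcal Y$, and the data are continuous in the $H^2$ norm. Hence the projection is nowhere dense and Haar null. Countably many sets $\mathcal V$ cover $\bigcup_N\mathcal Z_N$, and we take for $\mathcal Y_0$ the union of their projections. ∎

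## 7. Proof of Theorem 2.3

*Extension of the data.* Write $k=s\zeta$, where $\zeta=O(1,i,0)$ and $O\in SO(3)$. By scaling and rotation covariance,
$$G_k(x)=-\frac1{4\pi|x|}+s\,h_0(sO^{-1}x),\qquad s>0,\tag{7.1}$$
with a fixed function $h_0$ harmonic in $\mathbb R^3$. On a ball $\mathcal B$ containing both supports, the operator in (1.4) is therefore Hilbert–Schmidt and extends real-analytically to $(s,O)\in\mathbb R\times SO(3)$.

Let $\Delta_1,\Delta_2$ be the regularized Fredholm determinants for $v_1,v_2$. They are analytic and are nonzero at $s=0$. The function
$$F=\big|(\Delta_1\Delta_2)^2(h_1-h_2)(k,-\bar k)\big|^2$$
is real-analytic and vanishes on the graph of $\gamma$ near $p_0$. Using an angle $\vartheta$ as a local coordinate for $\gamma$, we have $F(p,\vartheta(p))=0$.

We claim that $F\equiv0$. The fact needed here is classical (Malgrange, Bochnak, Siciak; see also [Ne]), and we recall its proof. Suppose $F\not\equiv0$. The Taylor series of $\vartheta(p)$ at $p_0$ is a formal root of $F$. By Artin's theorem [A], a formal solution of an analytic equation can be approximated to any order by convergent solutions. But $F$ has only finitely many formal roots with the given value at $p_0$, since each gives a different prime factor of $F$ in the ring of formal series. So the Taylor series converges.

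After subtracting its sum, $\vartheta(p)$ is flat at $p_0$ and does not vanish identically near $p_0$. Write $F=\vartheta^nF_1$ with $F_1(p,0)\not\equiv0$. The smooth function $F_1(p,\vartheta(p))$ vanishes on the open set $\{\vartheta(p)\ne0\}$, so it is flat at $p_0$. Its Taylor series, however, is that of $F_1(p,0)$. This contradiction proves the claim.

By Lemma 3.1, with $w=v_1-v_2$, we now have
$$\int w\,\psi_1(x,k)\psi_2(x,\bar k)\,dx=0\qquad\text{for all small }k\in\Sigma.\tag{7.2}$$

*Expansion at $k=0$.* For harmonic $f$, let $u_j(f)$ be the solution of $u=f+G_0*(v_ju)$. The bilinear form
$$B(f,g)=\int w\,u_1(f)u_2(g)\,dx$$
is continuous for the uniform norm on $\mathcal B$. By (1.4) and (7.1),
$$\psi_1(\cdot,k)=u_1(f_s(s\,\cdot)),\qquad \psi_2(\cdot,\bar k)=u_2(g_s(s\,\cdot)),\tag{7.3}$$
where $f_s,g_s$ are harmonic in $\mathbb R^3$. As $s\to0$, we have $f_s=e^{i\zeta x}+O(s)$ and $g_s=e^{i\bar\zeta x}+O(s)$ on compact sets.

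Suppose that $B$ does not vanish on harmonic polynomials. Let $n$ be the least total degree of a pair of homogeneous harmonic polynomials on which it is nonzero. Expand $f_s$ and $g_s$ into homogeneous parts, divide (7.2) by $s^n$, and let $s\to0$. We get
$$\sum_{a+b=n}\frac{B((\zeta x)^a,(\bar\zeta x)^b)}{a!\,b!}=0,\qquad\zeta\in\Sigma .$$
Put $\zeta=(z_1^2-z_2^2,\,i(z_1^2+z_2^2),\,2z_1z_2)$. The left-hand side is a polynomial in $z$ and $\bar z$, so the identity persists with $\bar\zeta$ replaced by any $\zeta'\in\Sigma$. By homogeneity each summand vanishes. The powers $(\zeta x)^a$ span the homogeneous harmonic polynomials of degree $a$, and this contradicts the choice of $n$.

Hence $B$ vanishes on all functions harmonic in $\mathbb R^3$. By (7.1), every Faddeev solution has the form $u_j(f)$ with such an $f$. So $\int w\,\psi_1(x,k)\psi_2(x,k')\,dx=0$ for all large $k,k'\in\Sigma$. As in [SU], let $|k|\to\infty$ with $k+k'=p$ fixed. This gives $\hat w(p)=0$. ∎

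## 8. Proof of Lemma 4.1

*The Born series.* Let $k=a+ib$, and let $S_k$ be the circle $\{\eta\in\mathbb R^3:\eta b=0,\ |\eta|=|b|\}$. It contains $a$. Let $d(\xi)$ and $d_+(\xi)$ be the least and greatest distances from $a+\xi$ to $S_k$. A direct computation gives
$$|q_k(\xi)|=d(\xi)\,d_+(\xi),\qquad d_+(\xi)\ge|\xi+k|\ge|b|.\tag{8.1}$$
The substitution $m=e^\beta u$ turns the equation for $m$ into
$$q_k(\xi)\,\tilde u(\xi)=-2\int(\xi-\xi')(\xi'+k)\,\hat\beta(\xi-\xi')\,\tilde u(d\xi').\tag{8.2}$$
Iteration from $\tilde u_0=\delta_0$ gives a series $\sum\tilde u_n$. In $\tilde u_n$, pair each factor $|\xi'+k|$ with the denominator $q_k(\xi')$, and pair the initial factor $|k|$ with the last denominator. By (8.1),
$$|\tilde u_n|\le\sqrt2\,K^n\delta_0,\qquad Kf=d^{-1}\big((2|\xi||\hat\beta|)*f\big).\tag{8.3}$$
We estimate $K$ in the total variation norm.

*Words.* By (4.3), $\tilde u_n$ and $K^n$ are sums over words $z_1\dots z_n$ of letters. A word started at $Y_0$ visits the points $Y_i=Y_0+z_1+\dots+z_i$. For $\tilde u_n$ we have $Y_0=a$. For the norm of $K^n$ the point $Y_0$ is arbitrary.

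We consider only words of bounded length. In geometric statements, $O$ and $o$ refer to $D\to\infty$ with the other parameters fixed. A quantity is *negligible* if, for fixed $\varepsilon$, it can be made arbitrarily small by taking $M$ and then $D$ large.

Call a point *near* if it is within $\sqrt D$ of $S_k$. The integrals of $1/d$ over balls of fixed radius are bounded uniformly in $k$. So a step with letter $z$ multiplies the mass by at most $C|\alpha_z|$. If the step does not end at a near point, the factor is $o(1)$.

If $|b|<Q/10$, two consecutive points cannot both be near. Then $\|K\delta_0\|$ and $\|K^2\|$ are $o(1)$, and so is $\sum_{n\ge1}\|\tilde u_n\|$.

Let $|b|\ge Q/10$. A cluster has diameter $O(D)$, and on this scale $S_k$ is a line up to $O(D^2/Q)$. Hence the letters of one cluster that lead from a given point to near points are collinear. A cluster of type 2 lies on two parabolas. So at most 24 letters of types 2 and 3 lead from a given point to near points. In particular, $\|K\|\le C\varepsilon^{-2}$.

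Call a word *admissible* if $Y_1,\dots,Y_n$ are near and, at each step of type 1, at least two letters of the cluster used lead from $Y_{i-1}$ to near points. Steps of type 1 with only one such letter contribute a factor at most $C\varepsilon^{-2}/M$. Hence non-admissible words are negligible. The admissible words with $N_1$ letters of type 1 and $N$ other letters have total mass at most
$$C\varepsilon^{N-2N_1}.\tag{8.4}$$

*Geometry.* The following facts hold for admissible words that start at a near point. Let $S^*=\{\eta\in\Pi:|\eta|=Q\}$.

(i) *If the word contains a letter $gz$ of type 1, then $S_k$ is within $o(Q)$ of $S^*$, and this step leads from $QgA_1+o(Q)$ to $QgA_2+o(Q)$.*

Indeed, the two near endpoints differ by a multiple of $Dge_2$. So the tangent of $S_k$ there is $\pm ge_2+O(D^{-1/2})$. The circle also has a chord $Qgc_1+O(D)$ ending there. A tangent and a transversal chord determine a circle up to translation, and both $S_k$ and $S^*$ are centred at 0.

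(ii) *Suppose that $S_k$ is within $o(Q)$ of $S^*$ and some $Y_i$ equals $QgA_j+o(Q)$. Then the word is, up to $o(Q)$, a walk on the triangle with vertices $QgA_1,QgA_2,QgA_3$.*

Indeed, a chord of length $\sqrt3$ of the unit circle subtends the angle $2\pi/3$, and the twelve vectors $gc_j$ are distinct. By symmetry we take $g=I$ from now on. A *forward* step $A_j\to A_{j+1}$ uses a letter $z$ of type $j$ from (4.2), and a *backward* step uses a letter $-z$. By (i), the step $A_2\to A_1$ does not occur.

(iii) Suppose that the walk has two consecutive forward steps. Their three points form a translate of the triangle up to $O(D)$, and lie in a plane parallel to $\Pi$ up to $O(1)$. So $S_k$ is within $O(\sqrt D)$ of a circle in $\Pi$ with centre 0 and radius $Q+\rho D/\sqrt3$, where $\rho=O(1)$. The points of the walk have the form
$$X_j(x)+\rho DA_j/\sqrt3+O(\sqrt D),$$
and we call $x$ the *position*. By the last identity in (4.1),
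$$\text{the letter }X_{j+1}(x')-X_j(x)\text{ leads from position }x+\rho\text{ to position }x'-\rho.\tag{8.5}$$
Here and below, relations involving positions and $\rho$ hold up to $O(D^{-1/2})$. Thus two consecutive forward steps which meet at $A_1$, $A_2$ or $A_3$ require, respectively,
$$2\rho\in\{\pm\sqrt2\},\qquad 2\rho\in\tfrac12+\mathbb Z,\qquad 2\rho\in\pm\tfrac14+\mathbb Z.\tag{8.6}$$
These conditions exclude one another, and each excludes $\rho=0$.

It follows that *no word has three consecutive forward steps, and no word has two letters of type 1.* For the second assertion, note that between two such letters the walk would have to pass forward through both $A_2$ and $A_3$.

*Conclusion.* An admissible word with an arbitrary starting point has at most two letters of type 1. By (8.4), $\|K^7\|\le C\varepsilon$. Hence, uniformly in $k$,
$$\sum_{n>L}\|\tilde u_n\|\le C\varepsilon^{-12}(C\varepsilon)^{\lfloor L/7\rfloor}.\tag{8.7}$$
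The measure $\tilde u_n$ is supported in $|\xi|\le2nQ$, so all moments of the series are bounded uniformly in $k$ and $t$. The function $m=e^\beta u$ gives a solution of (1.2), and $u=1$ for $k=0$.

Since $\hat v\in C_0^\infty$, the operator $\mathcal A(k)$ is compact on $L^\infty_\mu$, and solutions of the homogeneous equation (1.2) decrease rapidly. Such a solution gives an integrable solution $\tilde u$ of (8.2). By (8.1), the integrable function $f=|\xi+k||\tilde u|$ satisfies $f\le Kf$. Hence $f=0$, and $I+\mathcal A(k)$ is invertible. The inverse is uniformly bounded by continuity and (3.1). ∎

## 9. Proof of Lemma 4.2

Since $\|\hat\beta\|_{L^1}=O(1/Q)$, replacing $\tilde m$ by $\tilde u$ in (4.4) causes a negligible error. Then $Tf(p)$ is a sum over ordered pairs of words, not both empty, started at $p/2$. We call such a pair a *link*. Both words refer to the same circle, because $S_{\bar k}=S_k$. If they end at $Y'$ and $Y''$, the link involves only the values of $f$ at points $p'=Y'+Y''+O(1)$.

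Define $P$ as the sum of the terms in which $p\in gW_0$ and the two words are the single letters $gz_+$ and $gz_-$, in either order. Put $T_0=T-P$. The assertions about reality, symmetry, continuity and support are then clear.

By (8.7), $\|T_0\|\le C\varepsilon^{-24}$, and words longer than a suitable fixed $L$ contribute less than any prescribed power of $\varepsilon$. In a product of boundedly many factors $T_0$ and $P$, we may therefore keep only admissible words of bounded length, with error at most $C\varepsilon$. Such a product is a sum over chains of links. The bound (8.4) applies to chains, with $N$ and $N_1$ counted over the whole chain.

For an admissible link, $Y'$ and $Y''$ are near a circle of radius $|p|/2$. Hence
$$|p'|\le|p|+O(\sqrt D).\tag{9.1}$$
Suppose that its words are walks on the triangle. Call the link *diagonal* if they end at the same vertex. In that case the next link is again on this triangle, since $\gamma=\theta$ there. Otherwise $|p'|=Q+o(Q)$, and by (9.1) the chain never returns to $|p|=2Q+o(Q)$.

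Along consecutive diagonal links, the first words join into one walk on the triangle, and the second words join into another.

*Claim. Any four consecutive diagonal links of $T_0$ contain a backward step.*

The plane of each circle contains $\nu$ and, up to $O(\sqrt D)$, a letter. So it makes an angle $O(\sqrt D/Q)$ with $\Pi$. In a diagonal link $|Y'-Y''|=O(D)$, so $|p'|=|p|+O(\sqrt D)$. Thus all four circles lie within $O(\sqrt D)$ of one circle in $\Pi$.

Suppose that all steps are forward. Consecutive steps meet up to $O(D)$, so the argument of (iii) gives (8.5) with a common $\rho$. Each word has length at most two, so the two words of a link have equal length. The two walks therefore pass through the vertices simultaneously, and they pass through all three.

At each passage the mean of the two arrival positions equals the mean of the two departure positions. This holds whether or not a new link begins there. At $A_1$ it gives $2\rho\in\{0,\pm\sqrt2\}$, and at $A_2$ it gives $2\rho\in\frac12\mathbb Z$. Hence $\rho=0$, and by (8.6) every word is a single letter.

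One of the first three links has type 3. It starts at position 0, so its $p$ lies in $W_0$. The passage through $A_1$ shows that its letters are $z_+$ and $z_-$. This link belongs to $P$ and not to $T_0$, which proves the Claim.

*Invertibility.* In a walk on the triangle, the net numbers of forward crossings of the three edges differ by at most one. They are equal if the walk is closed. The edge $A_1A_2$ is crossed only forwards. So for two walks with $N_-$ backward steps in total,
$$N-2N_1\ge2N_--4,\qquad\text{and}\qquad N-2N_1=2N_-\ \text{ if both are closed}.\tag{9.2}$$

Consider a chain of $n$ links of $T_0$. If it has no letter of type 1, then $N\ge n$. Otherwise, let $i$ and $i+j$ be the numbers of the first and last links containing such a letter. By (i), (ii) and (9.1), the links $i,\dots,i+j$ lie on one triangle, and all but possibly the last are diagonal. The Claim and (9.2) give
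$$N-2N_1\ge(n-j-1)+2\lfloor j/4\rfloor-4\ge n/2-6 .$$
Thus $\|T_0^{14}\|\le C\varepsilon$, and $I+T_0$ is invertible. With error at most $C\varepsilon$, we may also cut the series $P(I+T_0)^{-1}=\sum(-1)^nPT_0^n$ after a fixed number of terms.

*The leading term.* Consider a chain for $PT_0^n$ that starts in $W_0$ and ends in $W$. By (9.1) all its links are diagonal, and both walks are closed. By (9.2), the chains with a backward step contribute at most $C\varepsilon^2$.

In the other chains $\rho=o(1)$, because they start in $W_0$. So all their words are single letters, and $n\equiv2\pmod 3$. The Claim forces $n=2$. By (8.5), the three links are:

1. the letters $z_+,z_-$, at $p=2X_3(0)+\eta$;
2. two letters of type 1 whose indices $x,x'$ have odd sum, at $p=2X_1(0)+\eta$;
3. the two different letters of type 2 with $s=(x+x')/2$, at $p=2X_2(s)+\eta$.

In each case $\eta=O(D^{2/3})$. We may drop the admissibility restriction on these terms, since the difference is negligible.

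Let $p=2X_j(x)+\eta$ and $\xi=X_{j+1}(x')-X_j(x)+\eta'$, with $\eta'=O(1)$. Then
$$\operatorname{Re}q_k(\xi)=|p/2+\xi|^2-|p/2|^2=2Q\big(A_{j+1}\eta'+\tfrac12c_j\eta\big)+O(D^2),$$
$$\operatorname{Im}q_k(\xi)=|p|\,\theta(p)\xi=\pm2Q\,(\mathbf n\eta'-\kappa_j\mathbf n\eta)+O(D^2),$$
where the sign depends only on $j$.

By (8.2), $\tilde u_1=(\xi^2/q_k-1)\hat\beta$, and here $\xi^2=3Q^2+O(QD)$. The term of a letter $z$ therefore differs by $o(1)$ from $\alpha_z$ times its profile, divided by $\Lambda_j$ or by $\overline{\Lambda_j}$. This holds in $L^1(d\eta')$, uniformly in $\eta$, because the singularities are uniformly integrable by (8.1).

Sum over both orders in each link, and use that there are $M^2/2$ pairs $(x,x')$. These chains contribute
$$(t\varepsilon^2U_3)\,\big(\tfrac12\varepsilon^{-4}U_1\big)\,(2\varepsilon^2U_2)+o(1)=t\,U_3U_1U_2+o(1).$$
This proves (4.6). ∎

## 10. Proof of Lemma 4.3

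For $j=1,2$, and uniformly in $r_1\le1$,
$$|U_jf(\eta)|\le C\langle\lambda_j(\eta)\rangle^{-2}\sup_{|\eta'-\eta|\le2}|f(\eta')| .$$
Hence
$$|U_1U_2f|\le C\|f\|_\infty\,\langle\lambda_1\rangle^{-2}\langle\lambda_2\rangle^{-2}.\tag{10.1}$$
In the coordinates $c_1\eta,\ c_2\eta,\ \mathbf n\eta$ one sees that the right-hand side is integrable. So $\ell(f)=\int U_1U_2f\,d\eta$ is a bounded functional.

We show that $\ell(1)>0$ for small $r_1$. The function
$$g(\eta)=U_21(\eta)=\Big|\int\frac{\chi(\eta')\,d\eta'}{\Lambda_2(\eta,\eta')}\Big|^2$$
is continuous and nonnegative. It is positive where $|\lambda_2|$ is large, and in particular at some points of the line $\lambda_1=0$.

The region $|\lambda_1|<4r_1$ contributes $O(r_1^2)$ to $\int U_1g$. Outside this region the kernel of $U_1$ is nonnegative, and
$$U_1g(\eta)\ge c\,r_1^2\,|\lambda_1(\eta)|^{-2}\min_{|\eta'-\eta|\le2r_1}g(\eta').$$
Therefore $\ell(1)\ge c\,r_1^2\ln(1/r_1)-Cr_1^2$. We fix $r_1$ so that this is positive.

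Let $\mathcal K(\eta,\eta^*)$ be the kernel of $U_3$ for $r_3=1$. On the support of $\phi_3$, the two factors $\Lambda_3$ in (4.5) differ by at least 2, so they never vanish together. Hence $\mathcal K$ is bounded and uniformly continuous. It vanishes for $|\eta-\eta^*|\ge2$, and
$$\mathcal K(0,0)=-2\int\frac{\chi(\eta'-2\mathbf n)^2}{|\Lambda_3(0,\eta')|^2}\,d\eta'<0 .$$

For general $r_3$, the kernel of $U_3$ is $r_3^{-3}\mathcal K(\eta/r_3,\eta^*/r_3)$. Put $f_0(\eta)=\mathcal K(\eta/r_3,0)$. By (10.1) and dominated convergence,
$$r_3^3\,U_3U_1U_2f-\ell(f)f_0=o(1)\|f\|_\infty,\qquad \ell(f_0)\to\mathcal K(0,0)\,\ell(1)\ne0 .\qquad∎$$
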